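\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sum}[2]{\Sigma_{#1:#2}\,}
\newcommand{\Prod}[2]{\Pi_{#1:#2}\,}
\newcommand{\true}{\mathrm{tt}}
\newcommand{\false}{\mathrm{ff}}

\begin{document}

\title{One Kripke Frame for Martin-L\"of's Extensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kripke models, completeness, dependent types, equality of types}

\begin{abstract}
Awodey and Rabe proved that extensional dependent type theory is complete for Kripke models with standard function spaces. Their proof uses topos theory, and the poset of worlds depends on the signature. They asked for an elementary proof, for completeness of the equality of types, and for a treatment of equality axioms between types.

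We show by an elementary argument that a single poset suffices: the finite sets of natural numbers, ordered by inclusion. Over this poset, every countable signature has a standard model in which all sets are countable and the global elements of a type are exactly its terms up to provable equality. Two additional rules axiomatize the valid equations between types. Completeness with type axioms fails for the original models and holds if the type constructors are standard up to isomorphism. Finally, we prove that the cardinality of our poset is optimal, that trees do not suffice, and that no effective calculus is complete once a type of Booleans is added.
\end{abstract}

\maketitle

\section{Introduction and Related Work}

Extensional Martin-L\"of type theory (\cite{ML84}, MLTT) has dependent sums, dependent products, and identity types whose inhabitants give rise to judgmental equalities. Its categorical counterparts are the locally cartesian closed (LCC) categories (\cite{See84,Hof95}). Among the most concrete of these are the categories $\Set^P$ of sets indexed over a poset $P$, which we call the \emph{frame}. In \cite{AR11}, Awodey and Rabe gave a coherent interpretation of MLTT in these Kripke models and proved it complete for the inhabitation of types and the equality of terms.

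Their proof rests on the spatial covering theorem of Butz and Moerdijk (\cite{BM99}, see also \cite{Awo00}), and their frame consists of the open sets of a space built from the signature. Three problems are left open in \cite{AR11}: to find an elementary proof, to extend completeness to the equality of types, and to permit equality axioms between types. There is also the question of which frames are really needed. For intuitionistic first-order logic, countable trees are enough (\cite{Kri65}).

Our main result is that \emph{one frame suffices}. Let $\F_\kappa$ be the poset of finite subsets of a set of infinite cardinality $\kappa$. Every signature with at most $\kappa$ declarations has a model over $\F_\kappa$, in exactly the sense of \cite{AR11}, in which the indexed elements of every type correspond bijectively to its terms modulo equality (Thm.~\ref{thm:existence}). In particular, $\F_\omega$ serves for all finite and countable signatures. Likewise, every LCC category with at most $\kappa$ morphisms has a full LCC embedding into $\Set^{\F_\kappa}$ (Thm.~\ref{thm:embedding}).

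The proof is elementary. The worlds are the finite parts of one large context, and the elements at a world come from the terms in that context. The difficulty is to show that every natural family of functions is given by a term. If arbitrary substitutions are allowed as transitions, this is the Yoneda argument of \cite{Sco80}. But a poset of contexts offers only weakenings. Our observation is that extensional identity types let weakenings simulate substitutions: instead of substituting $u$ for $x$, we add a variable of type $\Id(x,u)$.

The same construction settles the two problems about types. The calculus of \cite{AR11} is incomplete for the equality of types, and it becomes complete when two rules are added (Thm.~\ref{thm:complete}). One identifies $\Id(s,s)$ with the unit type. The other says that types with the same elements are equal, which is essentially Martin-L\"of's explanation of this judgment in \cite{ML82}. With type axioms, completeness fails for the models of \cite{AR11}, and it holds over $\F_\kappa$ if the type constructors are only required to be standard up to isomorphism (Thm.~\ref{thm:axioms}).

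We also disprove three natural strengthenings. The frames with fewer than $\kappa$ worlds are incomplete, so $\F_\kappa$ has the least possible size (Thm.~\ref{thm:size}). The trees are incomplete, so Kripke's theorem on trees does not extend to dependent types (Thm.~\ref{thm:trees}). And in the presence of Booleans, the valid equations of a certain finite signature are not recursively enumerable (Thm.~\ref{thm:sums}).

The idea of a term model over contexts ordered by inclusion is taken from Mitchell and Moggi (\cite{MM91}), whose models for simple type theory have non-standard function spaces. Our supply of variables is built like a supply of Henkin constants. Standard set-valued models are complete for the pure simply typed calculus (\cite{Fri75}), even with sums (\cite{DS00}), but those results do not cover arbitrary axioms. More recently, Kripke-Joyal forcing for type theory in presheaf categories was developed, and noted to be complete, in \cite{AGH24}. A complete semantics for simple types with sums is given in \cite{Kav24} using product-preserving presheaves. Thm.~\ref{thm:sums} shows that ordinary presheaves cannot serve that purpose for theories with axioms.

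We recall the syntax and semantics in Sect.~\ref{sec:syntax} and~\ref{sec:semantics}. We construct the frame in Sect.~\ref{sec:context} and the model in Sect.~\ref{sec:model}. The completeness results follow in Sect.~\ref{sec:completeness}, and the incompleteness results in Sect.~\ref{sec:incompleteness}.

\section{Syntax}\label{sec:syntax}

\subsection{Grammar}

We use the syntax of \cite{AR11}, except that signatures may be infinite. A \emph{signature} $\Sigma$ is a well-ordered sequence of declarations $c:S$ and $a:(\Delta)\type$, each well-formed over its predecessors. The other expressions are as follows.
\[
\begin{array}{lrcl}
\text{Contexts} & \Gamma,\Delta & ::= & \cdot \mid \Gamma,x:S\\
\text{Substitutions} & \gamma,\sigma & ::= & \cdot \mid \gamma,x/s\\
\text{Types} & S & ::= & a\,\gamma \mid 1 \mid \Id(s,s') \mid \Sum{x}{S}S' \mid \Prod{x}{S}S'\\
\text{Terms} & s & ::= & c \mid x \mid * \mid \refl(s) \mid \langle s,s'\rangle \mid \pi_1 s \mid \pi_2 s \mid \lambda_{x:S}\,s \mid s\,s'
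\end{array}
\]
A substitution $\sigma$ from $\Gamma$ to $\Gamma'$ gives a term in context $\Gamma'$ for each variable of $\Gamma$. We write $\sigma e$ for its action on an expression $e$, and $e[s]$ for the result of replacing a distinguished variable by $s$. Non-dependent products are written $S\to S'$. The \emph{size} of a type is the number of type constructors and type constants that occur in it outside of terms. Substitution does not change the size.

\subsection{Type System}

The main judgments are $\Gamma\vdash S:\type$, $\Gamma\vdash s:S$, $\Gamma\vdash s\equiv s'$, and $\Gamma\vdash S\equiv S'$. Every rule has implicit premises stating that the contexts and expressions in it are well-formed. The formation and typing rules are the usual ones. In particular, $a\,\gamma$ is a type in context $\Gamma$ if $a:(\Delta)\type$ is declared and $\gamma$ is a substitution from $\Delta$ to $\Gamma$. Both equalities are equivalence relations. The remaining rules of MLTT are these, with the ambient context omitted.
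\begin{itemize}
\item \emph{Conversion.} If $s:S$, $s\equiv s'$, and $S\equiv S'$, then $s':S'$.
\item \emph{Unit and identity types.} If $s:1$, then $s\equiv *$. If $v,v':\Id(s,s')$, then $s\equiv s'$ (\emph{reflection}) and $v\equiv v'$.
\item \emph{Sums.} $\pi_i\langle s_1,s_2\rangle\equiv s_i$ and $\langle\pi_1u,\pi_2u\rangle\equiv u$.
\item \emph{Products.} $(\lambda_{x:S}\,t)\,s\equiv t[s]$. If $f\equiv f'$ and $s\equiv s'$, then $f\,s\equiv f'\,s'$. If $f,f':\Prod{x}{S}T$ and $x:S\vdash f\,x\equiv f'\,x$, then $f\equiv f'$ (\emph{function extensionality}).
\item \emph{Congruence.} Two types formed with the same constructor or constant are equal if their corresponding arguments are equal.
\end{itemize}
Equational axioms are declared as constants of identity type. A \emph{proposition} is a type constant with the axiom that any two of its elements are equal.

\begin{definition}[The Extended Calculus]
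MLTT$^+$ is MLTT with the two rules
\[
\frac{\Gamma\vdash s:S}{\Gamma\vdash \Id(s,s)\equiv 1}\;(\mathrm{Unit})
\qquad\quad
\frac{\Gamma,x:S\vdash x:S'\qquad \Gamma,x:S'\vdash x:S}{\Gamma\vdash S\equiv S'}\;(\mathrm{Ext})
\]
where $S$ and $S'$ are types in context $\Gamma$.
\end{definition}

Unless we say otherwise, everything below applies to both calculi. We write $\sigma\equiv\sigma'$ for componentwise equality of substitutions.

\begin{lemma}\label{lem:structural}
Let $\sigma$ and $\sigma'$ be substitutions from $\Gamma$ to $\Gamma'$.
\begin{enumerate}
\item Applying $\sigma$ to a derivable judgment in context $\Gamma$ yields a derivable judgment in context $\Gamma'$.
\item If $\sigma\equiv\sigma'$, then $\sigma s\equiv\sigma's$ and $\sigma S\equiv\sigma'S$ for all terms $s$ and types $S$ in context $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is the usual induction on derivations. For (Ext), apply $\sigma,x/x$ to the premises. For (2), abstract $s$ over all variables of $\Gamma$, apply the result to the components of $\sigma$ and of $\sigma'$, and use the rules for products. The claim for types follows by induction on $S$ using congruence.
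\end{proof}

Weakening, reordering a context, and replacing a type in a context by an equal one are instances of (1). Congruence for pairs and projections is an instance of (2).

\section{Semantics}\label{sec:semantics}

An \emph{indexed set} over a poset $P$ is a functor $X:P\to\Set$. For $p\le q$ and $b\in X(p)$, we write $b|_q$ for the image of $b$ in $X(q)$. An \emph{indexed element} of $X$ is a family of elements $b_p\in X(p)$ with $b_p|_q=b_q$ whenever $p\le q$. Since we will compare indexed sets for equality, we fix the set-theoretic coding: pairs are Kuratowski pairs, and functions are their graphs.

\begin{definition}[Models, \cite{AR11}]\label{def:model}
A \emph{model} consists of a frame $P$, an indexed set $\sem a$ over $\sem\Delta$ for each $a:(\Delta)\type$, and an indexed element $\sem c$ of $\sem{\cdot|S}$ for each $c:S$. It is extended to all expressions as follows.

The poset $\sem{\Gamma}$ for $\Gamma=x_1:S_1,\ldots,x_n:S_n$ consists of the pairs $(p,\alpha)$ where $p\in P$ and $\alpha=(b_1,\ldots,b_n)$ with $b_i\in\sem{S_i}(p,b_1,\ldots,b_{i-1})$. Its order is given by $(p,\alpha)\le(q,\alpha|_q)$ for $p\le q$. A type in context $\Gamma$ denotes an indexed set $\sem{\Gamma|S}$ over $\sem\Gamma$. Omitting the contexts, its value at $(p,\alpha)$ is:
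\begin{itemize}
\item for $a\,\gamma$, the set $\sem a(\sem\gamma(p,\alpha))$, where $\sem\gamma$ is computed componentwise;
\item for $1$, the set $\{\emptyset\}$;
\item for $\Id(s,s')$, the set $\{\emptyset\}$ if $\sem s(p,\alpha)=\sem{s'}(p,\alpha)$, and $\emptyset$ otherwise;
\item for $\Sum xAB$, the set of pairs $(b,b')$ with $b\in\sem A(p,\alpha)$ and $b'\in\sem B(p,\alpha,b)$;
\item for $\Prod xAB$, the set of \emph{all} functions $f$ that assign to each $(q,b)$ with $q\ge p$ and $b\in\sem A(q,\alpha|_q)$ an element of $\sem B(q,\alpha|_q,b)$, such that $f(q,b)|_r=f(r,b|_r)$ for $r\ge q$.
\end{itemize}
The transition maps act componentwise on pairs and by restriction on functions. Variables denote components of $\alpha$, the terms $*$ and $\refl(s)$ denote $\emptyset$, pairs and projections denote pairs and projections, and
\begin{align*}
\sem{\lambda_{x:A}\,t}(p,\alpha)&=\big((q,b)\mapsto\sem t(q,\alpha|_q,b)\big),\\
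\sem{f\,s}(p,\alpha)&=\sem f(p,\alpha)\big(p,\sem s(p,\alpha)\big).
\end{align*}
\end{definition}

In \cite{AR11}, the argument $(q,b)$ is written $(q,(\emptyset,b))$, which makes no difference here. The clauses never refer to the type of a term. They therefore define a partial function on raw expressions, as in \cite{Str91}, and the result does not depend on a derivation.

\begin{theorem}[Soundness]\label{thm:sound}
In every model, each well-formed type denotes an indexed set, and each term of type $S$ denotes an indexed element of $\sem{\Gamma|S}$. Applying a substitution $\gamma$ corresponds to composing with $\sem\gamma$. Equal types have the same interpretation, and so do equal terms.
\end{theorem}
\begin{proof}
For MLTT, this is proved in \cite[Sect.~5--7]{AR11} by induction on derivations. Infinite signatures change nothing because derivations are finite. For MLTT$^+$, the induction has two more cases. Both sides of (Unit) denote the constant indexed set $\{\emptyset\}$. The first premise of (Ext) says that $(p,\alpha,b)\mapsto b$ is an indexed element of $\sem{\Gamma,x:S|S'}$. Thus $\sem{S}(p,\alpha)\subseteq\sem{S'}(p,\alpha)$, and these inclusions commute with the transition maps. The second premise gives the opposite inclusions.
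\end{proof}

\begin{example}\label{ex:types}
MLTT is incomplete for the equality of types. Its rules can equate $\Id(s,t)$ only with types $\Id(s',t')$ where $s\equiv s'$ and $t\equiv t'$. So it does not prove $\Id(*,*)\equiv1$. Nor does it prove $x:a,\,y:a\vdash\Id(x,y)\equiv\Id(y,x)$, because $x\equiv y$ fails in a two-element set. Yet both equations hold in all models. In MLTT$^+$, the first is (Unit), and the second follows from reflection and (Ext).
\end{example}

\section{The Universal Context}\label{sec:context}

Until the end of Sect.~\ref{sec:completeness}, we fix an infinite cardinal $\kappa$ and a signature $\Sigma$ with at most $\kappa$ declarations.

\begin{definition}[Worlds]\label{def:worlds}
We construct sets of variables $\emptyset=V_0\subseteq V_1\subseteq\cdots$. Each $x\in V_{n+1}$ comes with a type and a finite set $d(x)\subseteq V_n$. A finite set $p$ of variables is \emph{closed} if $d(x)\subseteq p$ for all $x\in p$. Listing its variables by stages turns a closed set into a context.

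The set $V_{n+1}$ consists of variables $x_{p,A,k}$ for all closed $p\subseteq V_n$, all types $A$ in context $p$, and all $k<\kappa$. The type of $x_{p,A,k}$ is $A$, and $d(x_{p,A,k})=p$.

The union $V$ of the $V_n$ has cardinality $\kappa$, and we take $\F_\kappa$ to be the poset of \emph{all} finite subsets of $V$. Each world $p\in\F_\kappa$ has a finite closure $\bar p=p\cup\bigcup_{x\in p}d(x)$. We write $p\vdash J$ if the judgment $J$ is derivable in context $\bar p$. An \emph{$A$-variable over $p$} is one of the variables $x_{\bar p,A,k}$.
\end{definition}

Only the labeling of $V$ depends on $\Sigma$; the poset does not. We write $q+x$ for $q\cup\{x\}$ and will use the following properties without further mention.
\begin{itemize}
\item If $p\vdash J$ and $p\subseteq q$, then $q\vdash J$.
\item If $p\vdash A:\type$ and $p\subseteq q$, there is an $A$-variable $x\notin\bar q$ over $p$. For every such $x$, the context of $q+x$ is $\bar q,x:A$ up to order.
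\item Every context $\Gamma$ is, up to renaming, a closed world $p_\Gamma$. It is obtained by choosing the variables one after the other, each over the set of its predecessors.
\end{itemize}

The next lemma is the heart of the paper.

\begin{lemma}[Definability]\label{lem:definability}
Let $p\vdash\Prod xAB:\type$. Assume that for all $q\supseteq p$ and $q\vdash u:A$ we are given a term $q\vdash\varphi_q(u):B[u]$, such that
\[
r\vdash\varphi_q(u)\equiv\varphi_r(v)\qquad\text{whenever }q\subseteq r\text{ and }r\vdash u\equiv v.
\]
Then there is a term $p\vdash f:\Prod xAB$, unique up to equality, with $q\vdash f\,u\equiv\varphi_q(u)$ for all $q$ and $u$.
\end{lemma}
\begin{proof}
For each $A$-variable $x$ over $p$, put $t_x:=\varphi_{p+x}(x)$ and $f_x:=\lambda_{x:A}\,t_x$. Then $p\vdash f_x:\Prod xAB$. We first show
\begin{equation}\label{eq:fresh}
q\vdash f_x\,u\equiv\varphi_q(u)\qquad\text{provided that }x\notin\bar q.
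\end{equation}
Let $e$ be an $\Id(x,u)$-variable over $q+x$, and put $r:=q+x+e$. By reflection, $r\vdash x\equiv u$. The world $r$ contains both $p+x$ and $q$, so the assumption gives
\[
r\vdash t_x\equiv\varphi_r(u)\equiv\varphi_q(u).
\]
Replacing $x$ by $u$ and $e$ by $\refl(u)$ is a substitution from $\bar r$ to $\bar q$, and it leaves $\varphi_q(u)$ unchanged. Hence $q\vdash t_x[u]\equiv\varphi_q(u)$, which proves (\ref{eq:fresh}).

Now let $x$ and $y$ be distinct $A$-variables over $p$. Applying (\ref{eq:fresh}) with $q=p+y$ and $u=y$ gives $p+y\vdash f_x\,y\equiv t_y\equiv f_y\,y$. By function extensionality, $p\vdash f_x\equiv f_y$. Let $f$ be any one of these terms. For given $q$ and $u$, we choose $x\notin\bar q$ and apply (\ref{eq:fresh}). Uniqueness is again function extensionality.
\end{proof}

\section{The Canonical Model}\label{sec:model}

Def.~\ref{def:model} prescribes the elements of composite types literally, so equivalence classes of terms do not yet form a model. We therefore assign to each term a set of the prescribed form. Let $[s]_p$ be the set of terms $s'$ with $p\vdash s\equiv s'$.

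\begin{definition}[Values]\label{def:values}
For $p\vdash s:S$, the \emph{value} $|s|_p^S$ is defined by recursion on the size of $S$:
\begin{align*}
|s|_p^{a\,\gamma}&:=\{0,1,2\}\times\{[s]_p\},\\
|s|_p^{1}&:=|s|_p^{\Id(t,t')}:=\emptyset,\\
|s|_p^{\Sum xAB}&:=\big(|\pi_1s|_p^A,\;|\pi_2s|_p^{B[\pi_1s]}\big),\\
|s|_p^{\Prod xAB}&:=\big\{\big((q,|u|_q^A),\;|s\,u|_q^{B[u]}\big)\;\big|\;q\supseteq p,\;q\vdash u:A\big\}.
\end{align*}
We put $|S|_p:=\{|s|_p^S\mid p\vdash s:S\}$. For a substitution $\sigma$ from $x_1:S_1,\ldots,x_n:S_n$ to $p$, we write $|\sigma|_p$ for the tuple of the values $|\sigma x_i|_p^{\sigma S_i}$.
\end{definition}

The factor $\{0,1,2\}$ only serves to distinguish values of base types from other values in Lem.~\ref{lem:types}. We omit superscripts when they are clear.

\begin{lemma}\label{lem:values}
Let $\Gamma\vdash S:\type$, and let $\sigma\equiv\sigma'$ be substitutions from $\Gamma$ to $p$. For $p\vdash s:\sigma S$ and $p\vdash s':\sigma'S$, we have
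\[
|s|_p^{\sigma S}=|s'|_p^{\sigma'S}\qquad\text{iff}\qquad p\vdash s\equiv s'.
\]
Moreover, the values of product types are functions.
\end{lemma}
\begin{proof}
We use induction on the size of $S$. By Lem.~\ref{lem:structural}, $\sigma S$ and $\sigma'S$ are equal and thus have the same terms. For base types, the claim is clear. For unit and identity types, both sides always hold.

Let $S=\Sum xAB$. By the induction hypothesis for $A$, the first components of the values agree iff $\pi_1s\equiv\pi_1s'$. If they do, the induction hypothesis for $B$ applies to the substitutions $\sigma,x/\pi_1s$ and $\sigma',x/\pi_1s'$. It shows that the second components agree iff $\pi_2s\equiv\pi_2s'$. These two equations together are equivalent to $s\equiv s'$.

Let $S=\Prod xAB$, and let $u:\sigma A$ and $u':\sigma'A$ be terms over $q\supseteq p$. By the induction hypothesis, $|u|_q=|u'|_q$ iff $u\equiv u'$, and in that case $|s\,u|_q=|s'\,u'|_q$ iff $s\,u\equiv s'\,u'$. The special case $\sigma'=\sigma$, $s'=s$ shows that the values are functions. In general, the two functions have the same domain, and they agree iff $q\vdash s\,u\equiv s'\,u$ for all $q$ and $u$. This follows from $s\equiv s'$. Conversely, it implies $s\equiv s'$ by function extensionality, taking for $u$ a $\sigma A$-variable over $p$.
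\end{proof}

Consequently, $|s|_p\mapsto|s|_q$ is a well-defined map $|S|_p\to|S|_q$ for $p\subseteq q$. Applying the lemma to one component after the other shows that $|\sigma|_p=|\sigma'|_p$ iff $\sigma\equiv\sigma'$. In that case, $|\sigma S|_p=|\sigma'S|_p$.

\begin{lemma}[Evaluation]\label{lem:evaluation}
There is a $\Sigma$-model $I$ over $\F_\kappa$ with the following properties, where $\sigma$ ranges over the substitutions from $\Gamma$ to $p$.
\begin{enumerate}
\item[(a)] The elements of $\sem\Gamma$ are the pairs $(p,|\sigma|_p)$, and $(p,|\sigma|_p)\le(q,|\sigma|_q)$ for $p\subseteq q$.
\item[(b)] If $\Gamma\vdash S:\type$, then $\sem{\Gamma|S}(p,|\sigma|_p)=|\sigma S|_p$, with transition maps $|u|_p\mapsto|u|_q$.
\item[(c)] If $\Gamma\vdash s:S$, then $\sem{\Gamma|s}(p,|\sigma|_p)=|\sigma s|_p^{\sigma S}$.
\item[(d)] If $\Gamma\vdash S\equiv S'$ and $p\vdash u:\sigma S$, then $|u|_p^{\sigma S}=|u|_p^{\sigma S'}$.
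\end{enumerate}
\end{lemma}
\begin{proof}
We define $I$ by recursion along $\Sigma$ and prove (a)--(d) for the judgments over each initial segment. Worlds, values, and the substitutions $\sigma$ always refer to the whole of $\Sigma$. For declarations $a:(\Delta)\type$ and $c:S$, we put
\[
\sem a(p,|\delta|_p):=|a\,\delta|_p,\qquad\qquad\sem c_p:=|c|_p^S,
\]
where $\sem a$ has the transition maps $|u|_p\mapsto|u|_q$. These are an indexed set and an indexed element by Lem.~\ref{lem:values} and by (a) and (b) for the preceding segment. For a fixed segment, we use induction on derivations. Claim (a) follows from (b) for the types in $\Gamma$.

\emph{Types.} For $a\,\gamma$, use (c) for the components of $\gamma$ and the definition of $\sem a$. The case $1$ is trivial. For $\Id(s,s')$, claim (c) and Lem.~\ref{lem:values} show that $s$ and $s'$ have the same interpretation at $(p,|\sigma|_p)$ iff $p\vdash\sigma s\equiv\sigma s'$. This holds iff $\Id(\sigma s,\sigma s')$ has a term over $p$.

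For sums and products, write $\sigma S$ as $\Sum xAB$ or $\Prod xAB$. By the induction hypothesis, the interpretation of the sum consists of the pairs $(|u|_p^A,|v|_p^{B[u]})$ with $u:A$ and $v:B[u]$. By Lem.~\ref{lem:values}, such a pair is the value of $\langle u,v\rangle$, and every value of the sum has this form.

Similarly, the interpretation of the product consists of the functions $g$ that map each $(q,|u|_q)$ into $|B[u]|_q$ and commute with the transition maps. Every value of $\Prod xAB$ is such a function. Conversely, given $g$, choose terms $\varphi_q(u)$ with $|\varphi_q(u)|_q=g(q,|u|_q)$. If $q\subseteq r$ and $r\vdash u\equiv v$, then
\[
|\varphi_q(u)|_r=g(r,|u|_r)=g(r,|v|_r)=|\varphi_r(v)|_r.
\]
By Lem.~\ref{lem:values}, the assumption of Lem.~\ref{lem:definability} holds, and the resulting term $f$ satisfies $|f|_p=g$. The transition maps are as claimed because $|f|_q$ is a restriction of $|f|_p$, and because pairs are transported componentwise.

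\emph{Terms.} For constants, variables, $*$, $\refl(s)$, projections, and applications, (c) follows directly from Def.~\ref{def:values} and the induction hypothesis. Pairs were dealt with above. The interpretation of $\lambda_{x:A}\,t$ maps $(q,|u|_q)$ to $|(\sigma,x/u)\,t|_q$ by the induction hypothesis. This equals $|\sigma(\lambda_{x:A}\,t)\;u|_q$ by Lem.~\ref{lem:values}, as required. For the conversion rule with premises $s:S$, $s\equiv s'$, and $S\equiv S'$, we have
\[
\sem{s'}(p,|\sigma|_p)=\sem{s}(p,|\sigma|_p)=|\sigma s|_p^{\sigma S}=|\sigma s'|_p^{\sigma S}=|\sigma s'|_p^{\sigma S'}
\]
by Thm.~\ref{thm:sound}, (c), Lem.~\ref{lem:values}, and (d), in this order.

\emph{Equality of types.} Reflexivity, symmetry, and transitivity are clear. So are (Unit) and congruence for base, unit, and identity types, since their values do not depend on the arguments of the type. Congruence for sums and products follows from the induction hypothesis for the two premises, where $\sigma$ is extended by $x/\pi_1u$ or by the argument of the function, respectively. For (Ext), apply (c) to the premise $\Gamma,x:S\vdash x:S'$ and the substitution $\sigma,x/u$. The left side of (c) is then $|u|_p^{\sigma S}$, and the right side is $|u|_p^{\sigma S'}$.
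\end{proof}

\section{Completeness}\label{sec:completeness}

\subsection{Terms and Types}

Lem.~\ref{lem:values} compares values of equal types. In MLTT$^+$, we can also compare values of unrelated types.

\begin{lemma}\label{lem:types}
In MLTT$^+$, let $S$ and $S'$ be types over $p$.
\begin{enumerate}
\item If $p\vdash s:S$, $p\vdash s':S'$, and $|s|_p^S=|s'|_p^{S'}$, then $p\vdash s\equiv s'$.
\item If $|S|_q=|S'|_q$ for all $q\supseteq p$, then $p\vdash S\equiv S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the sum of the sizes of $S$ and $S'$. First, (1) implies (2) for the same types. Let $x$ be an $S$-variable over $p$. Its value at $p+x$ is also the value of some term $s':S'$. By (1), $x\equiv s'$, so $p+x\vdash x:S'$ by conversion. The other premise of (Ext) is symmetric.

For (1), observe that a value is empty for unit and identity types, has one or two elements for sums, and has three elements for base types. For products it is infinite, since the domain type has a variable in infinitely many worlds $q\supseteq p$. So $S$ and $S'$ fall under the same one of these four cases.

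For base types, $[s]_p=[s']_p$. If $S=\Id(t,t')$, then $t\equiv t'$ by reflection, so $S\equiv\Id(t,t)\equiv1$ by (Unit). Thus, for unit and identity types, both terms have type $1$ and equal $*$. For sums, the induction hypothesis gives $\pi_is\equiv\pi_is'$ for $i=1,2$. By conversion, $\pi_is'$ has the types of $\pi_is$, and hence
\[
s\equiv\langle\pi_1s,\pi_2s\rangle\equiv\langle\pi_1s',\pi_2s'\rangle\equiv s'.
\]

Finally, let $S=\Prod xAB$ and $S'=\Prod x{A'}{B'}$. The two functions have the same domain, so $|A|_q=|A'|_q$ for all $q\supseteq p$. By (2) for these smaller types, $A\equiv A'$. Let $x$ be an $A$-variable over $p$, and choose $u':A'$ over $p+x$ with the same value as $x$. Then $s\,x$ and $s'\,u'$ have the same value as well. The induction hypothesis gives $x\equiv u'$ and $s\,x\equiv s'\,u'\equiv s'\,x$. So $s\,x$ has both types $B$ and $B'$, and $g:=\lambda_{x:A}\,s\,x$ has both types $\Prod xAB$ and $\Prod xA{B'}$. The latter is also a type of $s'$. Function extensionality at these two types yields $s\equiv g\equiv s'$.
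\end{proof}

\begin{theorem}[Model Existence]\label{thm:existence}
Every signature with at most $\kappa$ declarations has a model $I$ over $\F_\kappa$ in which every type denotes a family of sets of cardinality at most $\kappa$, such that for all types $S,S'$ in any context $\Gamma$:
\begin{enumerate}
\item The map $s\mapsto\sem{\Gamma|s}$ is a bijection from the terms $\Gamma\vdash s:S$ modulo equality to the indexed elements of $\sem{\Gamma|S}$.
\item In the case of MLTT$^+$, $\sem{\Gamma|S}=\sem{\Gamma|S'}$ iff $\Gamma\vdash S\equiv S'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $I$ from Lem.~\ref{lem:evaluation}. The bound on the cardinalities holds because there are only $\kappa$ terms. Let $\rho$ be the renaming from $\Gamma$ to $p:=p_\Gamma$.

(1) The map is well-defined by soundness. If $\sem s=\sem{s'}$, evaluation at $(p,|\rho|_p)$ gives $|\rho s|_p=|\rho s'|_p$. Hence $\rho s\equiv\rho s'$ by Lem.~\ref{lem:values}, and so $\Gamma\vdash s\equiv s'$.

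We prove surjectivity by induction on the length of $\Gamma$. Since $\emptyset$ is the least world, an indexed element of a closed type is determined by its component at $\emptyset$, which is the value of a closed term. Let $b$ be an indexed element of $\sem{\Gamma,x:A|S}$. Assigning to $(q,\alpha)$ the function $(r,b')\mapsto b(r,\alpha|_r,b')$ defines an indexed element of $\sem{\Gamma|\Prod xAS}$. By the induction hypothesis it is $\sem f$ for some term $f$, and then $b=\sem{f\,x}$.

(2) One direction is soundness. If $\sem S=\sem{S'}$, evaluation at $(q,|\rho|_q)$ gives $|\rho S|_q=|\rho S'|_q$ for all $q\supseteq p$. Now apply Lem.~\ref{lem:types}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Sigma$ have at most $\kappa$ declarations, and let $S,S'$ be types and $s,s':S$ terms in context $\Gamma$.
\begin{enumerate}
\item $S$ has a term iff $\sem{\Gamma|S}$ has an indexed element in all models over $\F_\kappa$.
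\item $\Gamma\vdash s\equiv s'$ iff $\sem{\Gamma|s}=\sem{\Gamma|s'}$ in all models over $\F_\kappa$.
\item MLTT$^+$ proves $\Gamma\vdash S\equiv S'$ iff $\sem{\Gamma|S}=\sem{\Gamma|S'}$ in all models over $\F_\kappa$.
\end{enumerate}
The same holds with ``all models'' in place of ``all models over $\F_\kappa$''.
\end{theorem}
\begin{proof}
Combine Thm.~\ref{thm:sound} and~\ref{thm:existence}. A signature of MLTT is also one of MLTT$^+$ and has the same models, so (3) applies to the types of either calculus.
\end{proof}

Since (1) and (2) hold for both calculi, the two new rules inhabit no new types of MLTT and prove no new equations between the terms of such a type.

\subsection{Equality Axioms between Types}

Now let signatures also contain \emph{type axioms} $S\equiv S'$, where $S$ and $S'$ are types in some context $\Delta$ over the preceding declarations. Such an axiom yields $\delta S\equiv\delta S'$ for every substitution $\delta$ out of $\Delta$, and a model must interpret $S$ and $S'$ equally. Lem.~\ref{lem:structural} and all of Sect.~\ref{sec:context} remain valid. Completeness, however, does not.

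\begin{example}\label{ex:axioms}
Declare types $b$ and $d$ and the axiom $d\equiv(d\to d)$. Suppose a model has a world $p$. Then $\sem d(p)=\sem{d\to d}(p)$ contains an element $f$, for example the identity. The pair $(p,f)$ lies in the domain of $f$, which contradicts the axiom of foundation. So every model has the empty frame, and $\sem b$ always has an indexed element.

But $b$ has no closed term. To see this, read $b$ as false, read $d$, $1$, and all identity types as true, and read sums and products as conjunctions and implications. By induction on derivations, if all types in $\Gamma$ are true, then types inhabited in $\Gamma$ are true, and types equal in $\Gamma$ have the same truth value.
\end{example}

The obstacle is the literal coding of functions and pairs, and it is the only one.

\begin{definition}[Relaxed Models]
A \emph{relaxed model} consists of a frame and an interpretation of all well-formed types and terms such that:
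\begin{itemize}
\item contexts, substitutions, and variables are interpreted as in Def.~\ref{def:model};
\item the conclusions of Thm.~\ref{thm:sound} hold;
\item unit, identity, sum, and product types denote indexed sets \emph{isomorphic} to those prescribed in Def.~\ref{def:model}, where the isomorphism is induced by the projections for sums and by application for products.
\end{itemize}
\end{definition}

Thus substitution is still strict, and function spaces are still full.

\begin{theorem}[Type Axioms]\label{thm:axioms}
With relaxed models in place of models, Thm.~\ref{thm:existence} holds for signatures with arbitrary type axioms.
\end{theorem}
\begin{proof}
We use the classes $[s]_p$ instead of values. Let $\sem\Gamma$ consist of the pairs $(p,[\sigma]_p)$, where $[\sigma]_p$ is the tuple of the classes of the components of $\sigma$. Put
\[
\sem{\Gamma|S}(p,[\sigma]_p):=\{[u]_p\mid p\vdash u:\sigma S\},\qquad
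\sem{\Gamma|s}(p,[\sigma]_p):=[\sigma s]_p,
\]
with transition maps $[u]_p\mapsto[u]_q$. By Lem.~\ref{lem:structural} and conversion, this is well-defined and meets the first two requirements. The third holds for unit, identity, and sum types by their rules. For products, it is Lem.~\ref{lem:definability}.

Claim (1) follows as in Thm.~\ref{thm:existence}, using the isomorphism for products in the induction step. For (2), assume $\sem S=\sem{S'}$, and let $x$ be a $\rho S$-variable over $p_\Gamma$. The class of $x$ contains a term of type $\rho S'$, so $x:\rho S'$ by conversion. By symmetry and (Ext), $\Gamma\vdash S\equiv S'$.
\end{proof}

\subsection{Locally Cartesian Closed Categories}

The central lemma of \cite[Sect.~8]{AR11} embeds each LCC category into some $\Set^P$. Our argument makes this embedding explicit and uniform.

\begin{theorem}[Embedding]\label{thm:embedding}
For every LCC category $\C$ with at most $\kappa$ morphisms, there is a full and faithful functor $E:\C\to\Set^{\F_\kappa}$ that preserves finite limits and dependent products. If $\C$ has an initial object, then after restriction to a suitable downward closed subset of $\F_\kappa$, the functor $E$ has these properties and preserves the initial object too.
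\end{theorem}
\begin{proof}
We repeat Def.~\ref{def:worlds} with morphisms in place of types. Each variable $x$ carries a morphism $A_x\to W(d(x))$. For closed $p$, the object $W(p)$ is a limit of the finite diagram with objects $A_x$ for $x\in p$ and arrows $A_x\to W(d(x))\to A_y$ for $y\in d(x)$. We add $\kappa$ variables for each closed $p$ and each morphism into $W(p)$, and we put $W(p):=W(\bar p)$ for arbitrary $p$. There are projections $W(q)\to W(p)$ for $p\subseteq q$. If $d(x)\subseteq\bar q$ and $x\notin\bar q$, then $W(q+x)$ is the pullback $W(q)\times_{W(d(x))}A_x$. The functor $E(X)(p):=\Hom(W(p),X)$ preserves finite limits.

Consider morphisms $m:A\to W(p)$ and $n:B\to A$. Let $\varphi$ assign to each $q\supseteq p$ and each $u:W(q)\to A$ over $W(p)$ a lift $\varphi_q(u):W(q)\to B$ of $u$ through $n$, compatibly with the projections. We claim that there is a unique section $t$ of $n$ with $\varphi_q(u)=t\circ u$ for all $q$ and $u$.

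For a variable $x$ added for $p$ and $m$, the projection $g_x:W(p+x)\to A$ is an isomorphism. This forces $t$ to be $t_x:=\varphi_{p+x}(g_x)\circ g_x^{-1}$. If $x\notin\bar q$, let $e$ be a variable added for the equalizer of the two maps $W(q+x)\to A$ induced by $g_x$ and $u$. This equalizer is the graph of $u$, so the projection $W(q+x+e)\to W(q)$ is an isomorphism. Compatibility at $q+x+e$ therefore gives $\varphi_q(u)=t_x\circ u$. The case $q=p+y$, $u=g_y$ shows that $t_x$ does not depend on $x$, which proves the claim.

Now take $f:X\to Z$, $g:Y\to X$, and $z\in E(Z)(p)$, and let $m$ and $n$ be the pullbacks of $f$ and $g$ along $z$. The fiber of $\Pi_{Ef}Eg$ over $z$ consists of the families $\varphi$, and the fiber of $E(\Pi_fg)$ consists of the sections $t$. So $E$ preserves dependent products. The case $p=\emptyset$, $B=A\times Y$ shows that $E$ is full and faithful.

An initial object $0$ of an LCC category is strict. Hence the worlds $p$ with $W(p)\cong0$ form an upward closed set, and every $E(X)$ is a singleton there. Deleting these worlds therefore changes neither the natural transformations between the $E(X)$ nor the families $\varphi$, and it makes $E(0)$ empty.
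\end{proof}

\section{Incompleteness}\label{sec:incompleteness}

A class of frames is \emph{incomplete} for a signature if some closed type has no term but has an indexed element in all models over these frames. The results of this section apply to both calculi. We say that a proposition \emph{holds} at the worlds where its interpretation is nonempty.

\subsection{Small Frames}

\begin{theorem}[Size]\label{thm:size}
For every infinite $\kappa$, the class of frames of cardinality less than $\kappa$ is incomplete for some signature with $\kappa$ declarations. The class of finite frames is incomplete for some finite signature.
\end{theorem}
\begin{proof}
Declare propositions $b$ and $a_\xi$ for $\xi<\kappa$. For $\xi<\eta$, declare constants of types $a_\xi\to a_\eta$ and $(a_\eta\to a_\xi)\to b$. If $b$ fails at some world, then for every $\xi$ there is a world $p_\xi$ where $a_{\xi+1}$ holds and $a_\xi$ fails. These worlds are distinct. So $b$ holds throughout every model over a smaller frame. But $b$ has no term: take an antichain $(p_\xi)_{\xi<\kappa}$ with a root below it, let $a_\eta$ hold exactly at the $p_\xi$ with $\xi<\eta$, and let $b$ hold everywhere except at the root.

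The second claim is the familiar double negation shift from first-order logic. Declare a type $d$, propositions $b$ and $a\,x$ for $x:d$, and constants of types $b\to\Prod xd a\,x$, $(\Prod xda\,x)\to b$, and $\Prod xd((a\,x\to b)\to b)$. Suppose $p$ is maximal among the worlds where $b$ fails. Strictly above $p$, all instances of $a$ hold. If an instance failed at $p$, then $a\,x\to b$ would hold at $p$, and so would $b$. Hence $\Prod xda\,x$ holds at $p$, a contradiction. So $b$ holds throughout every model over a finite frame. But there is a model over $\omega$ where $b$ never holds: let $d$ be constantly $\mathbb N$, and let $a\,n$ hold at $m$ iff $n<m$.
\end{proof}

\subsection{Trees}

A \emph{forest} is a poset in which the elements below any given element form a chain. This includes all trees, well-founded or not. The following obstruction is cohomological: over a forest, every \v Cech cocycle for a cover by two upward closed sets is a coboundary.

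\begin{theorem}[Trees]\label{thm:trees}
The class of forests is incomplete for some finite signature.
\end{theorem}
\begin{proof}
Declare propositions $a$ and $a'$, a type $m$ with an operation $+$ and a two-sided unit $0$, and a constant $f:a\to a'\to m$. Consider the type
\[
G:=\Sum g{a\to m}\;\Sum h{a'\to m}\;\Prod xa\;\Prod y{a'}\;\Id(f\,x\,y,\;g\,x+h\,y).
\]
In a model, $a$ and $a'$ hold on upward closed sets $U$ and $U'$, and $f$ amounts to a compatible family of elements $f_p\in\sem m(p)$ for $p\in U\cap U'$. An indexed element of $\sem G$ amounts to compatible families $(g_p)_{p\in U}$ and $(h_p)_{p\in U'}$ with $f_p=g_p+h_p$ on $U\cap U'$.

Suppose the frame is a forest. Call $p$ \emph{good} if every $q\le p$ in $U$ lies in $U'$. For $p\in U\cup U'$ and $p\le p'$, we claim that $p$ is good iff $p'$ is. Goodness clearly passes downward. If $p$ is good, then $p\in U'$. Any $q\le p'$ in $U$ is comparable with $p$, and so it lies in $U'$ either because $p$ is good or because $U'$ is upward closed. This proves the claim.

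For $p\in U$, put $g_p:=f_p$ if $p$ is good and $g_p:=0$ otherwise. For $p\in U'$, put $h_p:=0$ if $p$ is good and $h_p:=f_p$ otherwise. This makes sense because good elements of $U$ lie in $U'$, and elements that are not good lie in $U$. By the claim, both families are compatible, and their sum is $f$ on $U\cap U'$.

However, $G$ has no term. Take three worlds with $p<r>q$, and put $U=\{p,r\}$, $U'=\{q,r\}$, $\sem m(p)=\sem m(q)=\{0\}$, $\sem m(r)=\mathbb Z/2$, and $f_r=1$. Compatibility forces $g_r=h_r=0$, so $\sem G$ has no indexed element.
\end{proof}

\subsection{Booleans}

Thm.~\ref{thm:embedding} accommodates the empty type. Binary sums behave differently. Add a type $2$ with constants $\true,\false$ and a conditional, and interpret it as the coproduct $1+1$, that is, as a constant two-element set. Dedekind's categoricity argument for arithmetic then becomes available.

\begin{theorem}[Booleans]\label{thm:sums}
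There is a finite signature, whose axioms are equations between simply typed terms, such that the set of equations valid in all its models is not recursively enumerable. Hence no effective calculus with Booleans is sound and complete for Kripke models.
\end{theorem}
\begin{proof}
Declare a type $N$ with zero $0$, successor $s$, addition, and multiplication, together with their recursion equations. Declare also $\mathit{eq}:N\to N\to2$ and $w:(N\to2)\to N$ with the axioms
\begin{gather*}
\mathit{eq}\;x\;x\equiv\true,\qquad(\text{if }\mathit{eq}\;x\;y\text{ then }x\text{ else }y)\equiv y,\\
\mathit{eq}\;(s\,x)\;0\equiv\false,\qquad\mathit{eq}\;(s\,x)\;(s\,y)\equiv\mathit{eq}\;x\;y,\\
\Big(\big(f\,0\wedge(f\,(w\,f)\Rightarrow f\,(s\,(w\,f)))\big)\Rightarrow f\,x\Big)\equiv\true.
\end{gather*}
Here $f:N\to2$ is a variable, and $\wedge$ and $\Rightarrow$ are the Boolean operations on $2$. The natural numbers form a model over one world: let $w\,f$ be the least $n$ such that $f\,n$ is true and $f(n+1)$ is false, and $0$ if there is none.

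Consider any model. By the first two axioms, $\mathit{eq}$ computes the equality on each set $\sem N(p)$. Since $\sem2$ is constant, the transition maps of $\sem N$ are injective. Therefore they preserve and reflect the property of being the denotation of a numeral. So the characteristic function of this property is an element $f$ of $\sem{N\to2}(p)$ for each $p$. It is true at $0$, and its truth is preserved by the successor. By the last axiom, it is true everywhere. The third and fourth axioms make the numerals distinct. Thus each $\sem N(p)$ is isomorphic to $\mathbb N$ with its usual operations.

It follows that for polynomials $Q,Q'$ with coefficients in $\mathbb N$, the equation $\mathit{eq}\;Q(\vec x)\;Q'(\vec x)\equiv\false$ holds in all models iff $Q=Q'$ has no solution in $\mathbb N$. By the Davis--Putnam--Robinson--Matiyasevich theorem (\cite{Mat93}), the set of such pairs $(Q,Q')$ is not recursively enumerable.
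\end{proof}

The proof never uses that the frame is a poset. It applies equally to presheaves on arbitrary small categories.

\section{Conclusion and Future Work}

The finite subsets of $\mathbb N$ form a single frame over which extensional type theory is complete for all countable signatures, with full function spaces and with every indexed element definable. The construction needs only fresh variables and equality reflection. It also answers the questions of \cite{AR11} about types, in each case after a correction: the equality of types requires additional rules (Ex.~\ref{ex:types}), and type axioms require type constructors up to isomorphism (Ex.~\ref{ex:axioms}). Completeness does not extend to smaller frames, to trees, or to Booleans.

We have not characterized the complete frames. For example, we do not know whether some finite power of the rational line is complete. Our counterexample for trees uses dependent types, and it remains open whether trees suffice for simply typed equational theories.

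\end{document}
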